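\documentclass[pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ep}{\varepsilon}
\newcommand{\ty}{\tilde y}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\title{Boundary effects on Ising-Bloch fronts: controlled order parameter equations and the transition from trapping to bouncing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Dirichlet boundary values reverse an incoming Bloch front in the parametrically forced complex Ginzburg-Landau equation, at a small distance $\ep$ past the Ising-Bloch bifurcation. We derive order parameter equations for the position and chirality of the front, with error bounds that do not grow in time. They correct the boundary friction used in earlier work and contain a resonant term that was missing. We then obtain the transition curve for small out-of-phase boundary values. If the in-phase boundary amplitude is at least the bulk amplitude, the curve is a straight line, up to an error smaller than every power of $\ep$. If it is below the bulk amplitude, the threshold for reversal ahead of the boundary is asymptotically a half ellipse of height proportional to $\ep^{3/4}|\ln\ep|^{1/2}$. Its prefactor is fixed by the first zero of the derivative of the Airy function.
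\end{abstract}
\maketitle

\section{Introduction}

Fronts and pulses in spatially extended systems can often be described by a few collective coordinates \cite{cross}. The equations for these coordinates are solvability conditions, obtained by projecting onto the slow modes of the structure. For stable structures that interact through exponential tails, this procedure has a rigorous basis \cite{carr,ei}, which extends to the effect of boundary conditions on a pulse \cite{ishimoto}.

Near an Ising-Bloch bifurcation \cite{coullet} the position of a front is not its only slow coordinate. Its chirality is also slow, and sets the direction of motion. For the parametrically forced complex Ginzburg-Landau equation (CGLE), which models liquid crystals in rotating magnetic fields \cite{frisch}, the normal form in an infinite system was found by Skryabin \emph{et al.} \cite{skryabin}. Interactions between two walls were studied by Elphick \emph{et al.} \cite{elphick} and by Gomila, Colet and Walgraef \cite{gomila}. Rigorous reductions near bifurcations of this type exist for pairs of pulses \cite{emn} and for fronts in heterogeneous media \cite{eik}.

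A Dirichlet boundary poses a different problem, because it can supply chirality of either sign. Yadav and Browne observed numerically that an incoming Bloch front either bounces or is trapped, and that a curve in the plane of boundary values separates the two outcomes \cite{yb1}. In Ref.~\cite{yb2} they extended the solvability conditions to the half line, using Goldstone modes modified to vanish at the boundary, and obtained order parameter equations (OPE) for the CGLE. That derivation is formal, and the transition curve was located numerically. To our knowledge, neither a controlled reduction nor a formula for the curve has been given since.

In this paper we supply both. We keep the idea of Ref.~\cite{yb2} of projecting onto modes that vanish at the boundary. We build these modes on the nonlinear boundary layer, and control the remainder by energy estimates in the manner of Refs.~\cite{carr,ei}. The errors in the chirality equation are small \emph{relative} to the terms retained. This allows us to follow a front whose chirality has become smaller than any power of the bifurcation parameter. The conclusions therefore concern the CGLE itself, and not only a truncation of it.

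In Sec.~II we fix the notation and recall the fronts of the infinite system. In Sec.~III we construct the boundary layer and the modified modes. Section~IV contains the OPE, and Sec.~V the transition curve. We conclude in Sec.~VI. The estimates behind the OPE are proved in the Appendices.

\section{Fronts in the parametrically forced CGLE}

We consider
\begin{equation}
\partial_\tau F=(\gamma+i\nu)F-|F|^2F+\mu F^*+\partial_X^2F,\qquad X>0,\qquad F(0,\tau)=X_b+iY_b ,
\end{equation}
with $\gamma>0$ and $0<\nu<\mu$. Negative $\nu$ is covered by complex conjugation. Let $\kappa=\gamma+\sqrt{\mu^2-\nu^2}$ and $\sin2\phi=\nu/\mu$, with $0<\phi<\pi/4$. Setting $F=\sqrt\kappa\,e^{i\phi}(u+iw)$, $x=\sqrt{\kappa/2}\,X$ and $t=\kappa\tau/2$ gives
\begin{equation}
\begin{aligned}
u_t&=u_{xx}+2(1-u^2-w^2)u-\beta w ,\\
w_t&=w_{xx}+(1+\ep-2u^2-2w^2)w ,
\end{aligned}
\label{pde}
\end{equation}
where $\beta=4\nu/\kappa$ and $\ep=4\gamma/\kappa-3$. We write ${\cal F}=({\cal F}_1,{\cal F}_2)$ for the right hand side. The boundary values become
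\begin{equation}
u_b=\frac{X_b\cos\phi+Y_b\sin\phi}{\sqrt\kappa},\qquad
w_b=\frac{Y_b\cos\phi-X_b\sin\phi}{\sqrt\kappa}.
\end{equation}
The bifurcation occurs at $\ep=0$, that is, at $\mu_c=\sqrt{\nu^2+\gamma^2/9}$. Near it, $\ep\simeq27\mu_c(\mu_c-\mu)/4\gamma^2$.

We work with solutions for which $(u-1,w)\in H^1(0,\infty)$. They are global and uniformly bounded, by the maximum principle applied to $u^2+w^2$. Primes denote spatial derivatives and dots denote time derivatives. The $L^2$ inner product and norm are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$.

For a front at $x=l$, put $\xi=x-l$, $T=\tanh\xi$ and $s=\sech\xi$. The linearization about the Ising front $(T,0)$ involves
\begin{equation}
D_1=\partial_\xi^2+2-6T^2,\qquad D_2=\partial_\xi^2+1-2T^2 .
\end{equation}
These are P\"oschl-Teller operators. The spectrum of $D_1$ on the line consists of $0$, with eigenfunction $s^2$, of $-3$, with an odd eigenfunction, and of $(-\infty,-4]$. The spectrum of $D_2$ consists of $0$, with eigenfunction $s$, and of $(-\infty,-1]$.

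Following Ref.~\cite{skryabin}, expand in the chirality $a$ as $u=T+au_1+a^2u_2$ and $w=as+a^2w_2$, with $\dot l=ka$. The corrections solve
\begin{equation}
\begin{aligned}
D_1u_1&=\beta s-ks^2,\\
D_2w_2&=4Tsu_1-ks',\\
D_1u_2&=6Tu_1^2+2Ts^2+\beta w_2-ku_1' .
\end{aligned}
\label{corr}
\end{equation}
Solvability of the first equation gives $k=3\pi\beta/8$. We take $u_1$ even and orthogonal to $s^2$, and $w_2,u_2$ odd. These functions and their derivatives are $O((1+|\xi|)^ms)$. Here and below $m$ is some fixed integer. As $\xi\to-\infty$,
\begin{equation}
u_1,\ u_1'=-\tfrac23\beta e^{\xi}+O(|\xi|e^{2\xi}).
\label{tail}
\end{equation}
At third order one finds $\dot a=\ep a-ga^3$, where
\begin{equation}
2g=\langle 4Tu_1w_2+4Tsu_2+2su_1^2+2s^3-kw_2',\,s\rangle .
\label{g}
\end{equation}
Appendix~A shows that $g=1+g_1k^2$ with $g_1>0$. The published value is $g_1\simeq0.36$ \cite{skryabin}. The two Bloch fronts have $a\simeq\pm a_0$, where $a_0=\sqrt{\ep/g}$. The one with $a<0$ moves towards the boundary.

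One restriction on bouncing holds for all parameter values. The second of Eqs.~(\ref{pde}) has the form $w_t=w_{xx}+V(x,t)w$ with $V$ bounded. By the maximum principle,
\begin{equation}
w_b\le0\ \text{ and }\ w(\cdot,0)\le0\quad\Longrightarrow\quad w(\cdot,t)\le0\ \text{ for all }t .
\label{sign}
\end{equation}
A boundary with $w_b\le0$ therefore cannot reverse the chirality of such a front, however close the front comes.

\section{Boundary layers and Goldstone modes}

Let $u_b<1$, and define
\begin{equation}
q=\frac{1+u_b}{1-u_b}>-1,\qquad P_q(x)=\frac{1-qe^{-2x}}{1+qe^{-2x}},\qquad P_q'=1-P_q^2=\frac{4qe^{-2x}}{(1+qe^{-2x})^2}.
\end{equation}
We abbreviate $P_q$ to $P$. For $w_b=0$, the pair $Q=(-P,0)$ is a stationary boundary layer joining $u_b$ to the bulk value $-1$. The sign of $q$ is that of $u_b+1$.

The linearization about $Q$ involves ${\cal B}_1=\partial_x^2+2-6P^2$ and ${\cal B}_2=\partial_x^2+1-2P^2$, with Dirichlet conditions. The function $N=e^{-x}/(1+qe^{-2x})$ obeys $N'=-PN$, so ${\cal B}_1N^2={\cal B}_2N=0$. Since $N>0$, both operators are nonpositive. Since $N(0)\neq0$, zero is not an eigenvalue. Their essential spectra lie in $(-\infty,-1]$, so both are strictly negative. Their Green functions are $O(e^{-2|x-x'|})$ and $O(e^{-|x-x'|})$ respectively.

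For small $w_b$ and $\ep$, the implicit function theorem in the space of functions that are $O(e^{-3x/4})$ gives an exact stationary layer $Q+B$. It has $B(0)=(0,w_b)$ and $B=O(|w_b|e^{-3x/4})$. The component $B_2$ solves $B_2''=[\omega^2+O(e^{-3x/4})]B_2$, where $\omega=\sqrt{1-\ep}$. It is therefore a multiple of the Jost solution of this equation, whose value at $x=0$ is $N(0)+O(\ep+|w_b|)$. Using also ${\cal B}_1B_1=\beta B_2+O(|B|^2)$, we obtain
\begin{equation}
B_2=be^{-\omega x}[1+O(e^{-3x/4})],\qquad B_1=O(|b|e^{-\omega x}),\qquad b=(1+q)w_b[1+O(\ep+|w_b|)].
\label{layer}
\end{equation}
The tail amplitude $b$ has the sign of $w_b$, and vanishes only with it.

We now place a front at a large distance $l$, and write
\begin{equation}
y=e^{-l},\qquad \ty=e^{-\omega l}\ge y .
\end{equation}
The product $U=TP_p$ takes the boundary value $u_b$ exactly if $p=(q-y^2)/(1-qy^2)$.

To modify the Goldstone modes, let $e^xh=2N\int_0^xN^{-2}dx$, which is annihilated by ${\cal B}_2$. Explicitly,
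\begin{equation}
h=\frac{1+(4qx-1+q^2)e^{-2x}-q^2e^{-4x}}{1+qe^{-2x}},\qquad h(0)=0,\qquad h''+2h'+2P'h=0,
\label{h}
\end{equation}
and
\begin{equation}
h'=(2-8qx)e^{-2x}+O(|q|e^{-2x}).
\label{hp}
\end{equation}
The modified modes are
\begin{equation}
Z_1=hs^2,\qquad Z_2=hs .
\end{equation}
For $q=0$ we have $h=1-e^{-2x}$, and $Z_2$ agrees to leading order with the image construction of Ref.~\cite{yb2}. For $q\ne0$ there is a secular term $xe^{-2x}$. It arises because the decay rate of the layer equals the difference between the two spatial exponents of ${\cal B}_2$.

The correction $u_1$ needs its own factor $h_1$, defined by ${\cal B}_1(e^xh_1)=-3e^xh$, $h_1(0)=0$ and $h_1(\infty)=1$. Equivalently,
\begin{equation}
h_1''+2h_1'+6P'h_1=3(h_1-h).
\label{h1}
\end{equation}
The function $e^x(h_1-1)$ solves a Dirichlet problem for ${\cal B}_1$ with a source of size $(1+x)e^{-x}$. Thus $h_1$ exists, and $h_1-1$, $h-1$ and their first two derivatives are $O((1+x)e^{-2x})$.

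Our approximate solution is $A=\hat A+B$, with
\begin{equation}
\hat A_1=U+ah_1u_1+a^2hu_2,\qquad \hat A_2=ahs+a^2hw_2 .
\label{ansatz}
\end{equation}
It satisfies the boundary conditions exactly. The position and chirality of a nearby solution are defined by the solvability conditions
\begin{equation}
(u,w)=A(l,a)+r,\qquad r=(r_1,r_2),\qquad \langle r_1,Z_1\rangle=\langle r_2,Z_2\rangle=0 .
\label{decomp}
\end{equation}

\section{OPE}

We measure errors with
\begin{equation}
\begin{gathered}
\rho=|a|(a^2+\ep+y^{3/2})+|b|\ty,\qquad \rho_0=\sqrt l\,(|q|+y^2)y^2,\\
\eta=|a|^{1/4}+\ep+l^{-1/2},\qquad {\cal E}=|a|\,[\ep+a^2+(1+|q|l)y^2]+|b|\ty .
\end{gathered}
\end{equation}
The following statement is proved in Appendices B and C.

\emph{Let $\beta$ and $q$ lie in compact subsets of $(0,\infty)$ and $(-1,\infty)$, and fix $K_0$. There are $\delta,C>0$ with the following property. Let $0<\ep\le\delta$ and $|b|\le\delta$. Let the initial data have the form (\ref{decomp}), with $r\in H^1_0$, $\sup|r|\le K_0$ and $\|r\|\le K_0\rho$. Then, for as long as $|a|\le\delta$ and $l\ge1/\delta$, the decomposition (\ref{decomp}) persists, $\|r_2\|\le C\rho$, $\|r_1\|\le C(\rho+\rho_0)$, and}
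\begin{align}
\dot l&=ka-24(q-y^2)y^2+O\big(\eta|a|+\eta(|q|+y^2)y^2+|b|\ty\big),\label{opel}\\
\dot a&=\big[\ep-ga^2+(16ql-4)y^2\big]a+2b\ty+O(\eta\,{\cal E}).\label{opea}
\end{align}
\emph{All constants are independent of $t$, $\ep$ and $b$.}

These equations differ from the OPE of Ref.~\cite{yb2} in three ways.

Firstly, at $q=0$ the boundary friction is $-4e^{-2l}$. This is the shift of the zero eigenvalue of $D_2$. Reference~\cite{yb2} used the shift for $D_1$, which is of order $e^{-4l}$. The adjoint operator is triangular and has both eigenvalues, and the shift for $D_2$ is the dominant one.

Secondly, the secular part of $h$ produces the term $16qle^{-2l}a$. For any $q\neq0$ it dominates the friction at large $l$. It damps the chirality if $u_b<-1$ and amplifies it if $u_b>-1$.

Thirdly, the position has a drift of its own, which acts when the chirality is nearly zero. The drift vanishes at $y^2=q$, as it must, because there $\tanh(x-l)$ satisfies the boundary condition on $u$.

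\section{The transition curve}

We choose $a_*\le\delta$ small, and then $L\ge1/\delta$ with $Le^{-2L}\ll a_*^2$. Let $\Omega$ be the region $|a|\le a_*$, $l\ge L$. When $\ep$ and $|b|$ are small enough, Eq.~(\ref{opea}) makes $|a|$ decrease at $|a|=a_*$. A solution can then leave $\Omega$ only through $l=L$.

Put $\ell=\ln(1/\ep)$. An \emph{incoming front} is a solution as in Sec.~IV with $a(0)=-a_0$ and any $l(0)\ge2\ell$. We distinguish the following outcomes.
\begin{itemize}
\item The front \emph{bounces} if it stays in $\Omega$, $l\to\infty$, and $a=a_0[1+O(\ep^{1/8})]$ for all large $t$.
\item It is \emph{trapped} if it stays in $\Omega$ and $l$ is bounded.
\item For $q>0$, it \emph{collides} if it reaches the distance $L_q=\max(L,1/q)$, which is independent of $\ep$, with $a<0$ at all earlier times.
\end{itemize}
Let $-\zeta=-1.01879\ldots$ be the first zero of ${\rm Ai}'$, and define, for $|u_b|<1$,
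\begin{equation}
W=\zeta^{-3/2}\left[\frac k8\,(1-u_b^2)\ln\frac1\ep\right]^{1/2}\left(\frac\ep g\right)^{3/4}.
\label{W}
\end{equation}
Our main result is the following.

\emph{Fix $u_b<1$, and let $\beta$ lie in a compact subset of $(0,\infty)$. There are $w_0,c>0$, independent of $\ep$, such that for $|w_b|\le w_0$ every incoming front behaves as follows.}

\emph{(a) Let $u_b\le-1$ and let $\ep$ be small. The front is trapped if $w_b\le0$, and bounces if $w_b\ge\exp(-c\ln^2\ep)$.}

\emph{(b) Let $|u_b|<1$ and $0<\Delta<1$, and let $\ep$ be small, depending on $\Delta$. The front bounces if $w_b\ge(1+\Delta)W$, and collides if $w_b\le(1-\Delta)W$.}

\emph{(c) There is $q_0>0$ such that, if $0<q\le q_0$, the colliding fronts in (b) are trapped.}

In the original variables, the curve in (a) is the straight line $Y_b=X_b\tan\phi$. The examples of Ref.~\cite{yb2} have $\gamma=1$, $\nu=0.3$, $\mu=0.448$ and $Y_b=-0.4262$. For these values the line gives $X_b=-1.109$, where $u_b\simeq-1.03$, with bouncing at more negative $X_b$. The reduced model of that paper places the transition between $-1.112$ and $-1.110$, with bouncing on the same side, and is reported to match simulations within $0.5\%$. This is consistent with (a). It also explains how the curve could come out well with an incorrect friction: the line does not depend on the friction coefficient.

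The rest of this section proves (a)--(c). The letters $c$ and $C$ denote positive constants independent of $\ep$ and $b$, and $n=\max(-a,0)$.

\subsection{Approach, confinement and escape}

We write the OPE as
\begin{equation}
\dot a=\Gamma a+\theta b\ty,\qquad \dot l=[1+O(\eta)]ka+{\cal D}+O(|b|\ty).
\end{equation}
For small $\delta$ we have $1\le\theta\le3$ and
\begin{equation}
\tfrac12\ep-2ga^2+(16ql-|q|l-5)y^2\le\Gamma\le2\ep-\tfrac12a^2+(16ql+|q|l-3)y^2 .
\label{Gam}
\end{equation}
With $q_+=\max(q,0)$, the drift obeys
\begin{equation}
cy^4-Cq_+y^2\le{\cal D}\le C(|q|+y^2)y^2,\qquad {\cal D}\le-6qy^2\ \text{ if }y^2\le q/2 .
\label{D}
\end{equation}
The term $O(|b|\ty)$ in $\dot l$ has no known sign. To give it one, let $l_\pm=l\pm C_1a$, with $C_1$ a large constant, and take $a_*\le1/C_1$. Since $\Gamma=O(\eta)$,
\begin{equation}
\dot l_\pm=[1+O(\eta)]ka+{\cal D}\pm\theta_\pm b\ty,\qquad\theta_\pm\ge0 .
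\label{lpm}
\end{equation}
Note also that $a$ stays negative if $b\le0$. If $b>0$, it stays positive once it has reached zero.

\emph{Approach.} Let $G=ly^2/\sqrt\ep+|b|\ty/\ep$, and fix a small $G_0>0$. Initially $G=o(1)$ as $\ep\to0$. While $G\le G_0$ and $a_0/2\le n\le2a_0$, we have $\eta=o(1)$, $\dot l=-kn[1+o(1)]$ and
\[
\dot n=-gn(n+a_0)(n-a_0)+o(\ep^{3/2})+O(\ep G).
\]
Since $G$ decays exponentially in $l$, we have $\int G\,dt\le CG_0/\sqrt\ep$. The first term is restoring, at a rate of at least $c\ep$. Hence $G$ first reaches $G_0$ at a finite time $t_1$, and
\begin{equation}
n=a_0[1+O(G_0)+o(1)]\qquad\text{for }t\le t_1 .
\label{approach}
\end{equation}

\emph{Confinement.} Let $M=\sqrt\ep+|b|^{1/3}+q_+$ be small. Using $17q_+l-1\le(17q_+l)^2$ in Eq.~(\ref{Gam}) gives $\Gamma\le2\ep+Cq_+^2-a^2/2-2y^2$. Since $\dot n\le\Gamma n+3|b|$, it follows that $n\le CM$. The quantity $E=n+y^2/4k$ obeys
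\[
\dot E\le(2\ep+Cq_+^2-y^2)n+C|b|+Cq_+y^4-cy^6 .
\]
This is negative when $y^2/M$ is large, so $E\le CM$ at all times. Consequently there is $q_0>0$ such that, for $q\le q_0$ and small $\ep$ and $|b|$, the front never leaves $\Omega$.

\emph{Escape.} Suppose that $b>0$, $a>0$ and $l\to\infty$ within $\Omega$. For large $t$ we have $\dot a\ge(\ep/4-2ga^2)a$, so $\liminf a\ge c\sqrt\ep$. The forcing $b\ty$ tends to zero, so $\limsup a\le2\sqrt\ep$. Then $\eta=O(\ep^{1/8})$ eventually, and Eq.~(\ref{opea}) shows that the front bounces.

\subsection{The straight line}

Let $q\le0$, so that the front is confined.

Suppose first that $b\le0$. We claim that $\inf n>0$. Choose $l_*$, depending on $\ep$, such that $\Gamma\ge\ep/4-2ga^2$ for $l\ge l_*$. In that range $n$ increases whenever it is small. For $l\le l_*$ we have $\dot n\ge-n+|b|e^{-l_*}$, which proves the claim if $b<0$.

If $b=0$ and $n$ is below a small enough constant, then $\dot l\ge ce^{-4l_*}$ for $l\le l_*$. The front thus passes $l_*$ within a bounded time, during which $n$ falls by a bounded factor. It cannot return until $n$ has exceeded that constant again. The claim follows. It implies that $\dot l<0$ for all large $l$, so the front is trapped.

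Now let $b>0$. If $a$ reaches zero, then afterwards $\dot l_+\ge cy^4$, so $l\to\infty$ and the front bounces. It remains to show that $n$ vanishes. While $n>0$, Eqs.~(\ref{Gam})--(\ref{lpm}) give $n\le2\sqrt\ep$ and
\begin{equation}
\dot n\le[2\ep-3(1+|q|l)y^2]\,n-b\ty,\qquad \dot l_-\le C(|q|+y^2)y^2 .
\label{rev}
\end{equation}
At time $t_1$, one of the two terms of $G$ is at least $G_0/2$.

Suppose that $b\ty\ge G_0\ep/2$ at $t_1$. Then $\dot n\le-c\ep$ as long as $l\le l(t_1)+1$, which exhausts $n$ in a time $O(\ep^{-1/2})$. For $l\ge l(t_1)$ we have $\dot l_-=o(\sqrt\ep)$, so $l$ gains only $o(1)$ in that time. Thus $n$ vanishes.

Otherwise $ly^2$ is of order $\sqrt\ep$ at $t_1$, and $l(t_1)=[\frac14+o(1)]\ell$. For $l\le3\ell/8+1$ we have $y^2\gg\ep$, and so
\[
\dot n\le-(1+|q|l)y^2n-cb\,\ep^{3/8}.
\]
If $l$ never reaches $3\ell/8$, the last term makes $n$ vanish. If it does, consider its last passage from $5\ell/16$ to $3\ell/8$. Since $1+|q|l\ge l(|q|+y^2)$, Eq.~(\ref{rev}) gives, during this passage,
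\[
\frac{d}{dt}\ln n\le-c\,\ell\,\max(\dot l_-,0).
\]
The front therefore arrives at $3\ell/8$ with $n\le e^{-c_2\ell^2}$, for some constant $c_2>0$. If $w_b\ge e^{-c_2\ell^2/2}$, the forcing removes this remainder in less than unit time, during which $l$ gains less than one. This proves (a).

\subsection{The half ellipse}

Let $q>0$. For $l\ge L_q$ we have $y^2\le q/2$ and
\begin{equation}
\Gamma\ge\tfrac12\ep-2ga^2+10qly^2 .
\label{amp}
\end{equation}
If $b\le0$, then $\dot l_+\le-6qy^2$ in this range, and the front collides.

For $b>0$, introduce
\begin{equation}
y_0=\Big(\frac{ka_0}{2q\ell}\Big)^{1/2},\qquad v=\frac y{y_0},\qquad z=\frac a{a_0},\qquad f=\frac{2by_0}{ka_0^2}.
\end{equation}
We have $\sqrt q/(1+q)=\frac12\sqrt{1-u_b^2}$. By Eq.~(\ref{layer}), $w_b=W$ therefore corresponds to $f=f_c[1+o(1)]$, where $f_c=\zeta^{-3/2}<1$. It suffices to treat sequences $\ep\to0$ along which $\beta$ converges and $f$ tends to a limit in $[0,\infty]$ different from $f_c$.

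Suppose that the limit, again called $f$, is finite. On compact sets of $(v,z)$ with $v>0$, we have $l/\ell\to\frac14$, $\ty/y\to1$ and $\eta\to0$. In the time $ka_0t$, the right hand sides of the OPE converge uniformly to $-zv$ for $v$, and to $2v^2z+fv$ for $z$. With $d\sigma=ka_0v\,dt$, the limit system is
\begin{equation}
\frac{dv}{d\sigma}=-z,\qquad \frac{dz}{d\sigma}=2vz+f .
\label{limit}
\end{equation}
This system is regular at $v=0$.

In the limit, $G$ becomes $kv^2/(8q\sqrt g)+kfv/2g$. By Eq.~(\ref{approach}), $(v,z)$ at time $t_1$ thus has $v$ bounded away from zero, and is as close to $(0,-1)$ as we wish if $G_0$ is small. We fix $G_0$ first and then let $\ep\to0$. By continuous dependence, the front follows the orbit of Eq.~(\ref{limit}) through $(0,-1)$ arbitrarily closely, up to any prescribed point before $v$ returns to zero or diverges.

On this orbit $z+v^2=f\sigma-1$, so $v$ obeys a Riccati equation. As in slow passage through a fold \cite{krupa}, it is solved by Airy functions:
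\begin{equation}
v=-\frac{\chi_\sigma}\chi,\qquad \chi_{\sigma\sigma}=(f\sigma-1)\chi,\qquad\chi(0)=1,\quad\chi_\sigma(0)=0 .
\end{equation}
For $f>0$, the lowest Neumann eigenvalue of $-\partial_\sigma^2+f\sigma$ on $\sigma>0$ is $\zeta f^{2/3}$. By Sturm's theorem, $\chi$ has a zero if $f<f_c$. If $f>f_c$, it is positive and unbounded.

Let $f>f_c$. Then $\chi_\sigma$ first returns to zero at some $\sigma>1/f$, where $v=0$ and $z=f\sigma-1>0$. The front therefore reaches a state with $a\ge c_3\sqrt\ep$ and $y^2=o(\sqrt\ep)$, for a small constant $c_3$.

The same holds if $f\to\infty$. In that case we use $y_0/f\ge c\ep$ in place of $y_0$. We still have $l=O(\ell)$ and $\ty/y\to1$, and the friction term is now $O(f^{-2})$. The limit system is $dv/d\sigma=-z$, $dz/d\sigma=1$, whose orbit returns to $v=0$ with $z=1$.

From such a state, Eq.~(\ref{amp}) keeps $a\ge c_3\sqrt\ep$. Moreover $\dot l_+\ge ka/2-Cy^2\ge c\sqrt\ep$ as long as $y^2=o(\sqrt\ep)$. This last condition persists because $|l-l_+|\le1$. Hence $l\to\infty$, and the front bounces.

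Let $f<f_c$. Then $v\to\infty$ and $z\to-\infty$ at the first zero of $\chi$. On the way $z<0$, since otherwise $z$ would remain nonnegative and $v$ would stay bounded. The front thus reaches a state with $v\ge4$ and $n>a_0$.

Afterwards, while $n\ge a_0$ and $l\ge L_q$, we have $\dot l\le-ka_0/4$, and therefore $ly\ge\ell y_0/2$. Note that $b=fq\ell a_0y_0$ with $f<1$, and that $\ty\le4y/3$. At $n=a_0$, Eq.~(\ref{amp}) then gives
\[
\dot n\ge5q\ell a_0y_0y-4q\ell a_0y_0y-2\ep a_0>0,
\]
because $q\ell y_0^2=ka_0/2\gg\ep$. So $n\ge a_0$ persists, and the front collides. This proves (b).

Finally, let $0<q\le q_0$, so that the front is confined. If $b\le0$, then $\dot l_+<0$ whenever $y^2\le q/2$, and $l$ is bounded.

If $0<w_b\le W$, then $b\to0$ with $\ep$. We start from the collision, where $a<0$. In the rest of this paragraph the constants may depend on $q$. Let $a_+=\max(a,0)$. It obeys $\dot a_+\le a_++3b$, so $a_+=O(b)$ on bounded time intervals. For $y^2\le q/2$ we have $\dot l\le2ka_++Cb-6qy^2$, so $y^2$ reaches $q/2$ within a bounded time. For $y^2\ge q/2$ and $q_0$ small, Eq.~(\ref{Gam}) gives $\Gamma\le-q/2$, and $a_+$ remains $O(b)$. Then $\dot l<0$ at $y^2=q/2$, and the front cannot cross back. This proves (c).

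\section{Conclusion}

We have reduced the motion of an Ising-Bloch front near a Dirichlet boundary to two equations with controlled errors, and have used them to find which boundary values reverse the front. The answer depends on the sign of the resonant term $16qle^{-2l}$.

For $u_b\le-1$ the boundary drains the chirality of the front. An extremely small out-of-phase field then decides the outcome, and the transition curve is straight to all orders in $\ep$. For $|u_b|<1$ the boundary amplifies the incoming chirality. The out-of-phase field must then exceed the value in Eq.~(\ref{W}) to turn the front before it arrives.

The results have three limits. They concern small $\ep$ and $w_b$, and the approach to Eq.~(\ref{W}) involves logarithms of $\ep$, so it may be slow. Trapping means permanent confinement, and we have not shown convergence to a steady state. Lastly, for $q>q_0$ a colliding front is followed only to the distance $L_q$. Equation~(\ref{sign}) excludes a later reversal of chirality for nonpositive data, but for $0<w_b<W$ the later evolution is not determined here.

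\appendix

\section{The cubic coefficient}

Put $\hat\beta=\beta/k=8/3\pi$, $u_1=kf_1$ and $w_2=k(f_2-\xi s/2)$. Since $D_2(\xi s)=2s'$, Eqs.~(\ref{corr}) give
\[
D_1f_1=\hat\beta s-s^2,\qquad D_2f_2=4Tsf_1,
\]
with $f_2$ odd. In Eq.~(\ref{g}), the terms containing $w_2$ add up to
\[
\langle w_2,ks'+4Tsu_1\rangle=k^2\big(\langle f_2,D_2f_2\rangle+\tfrac12\big).
\]
Since $D_1(\xi s^2)=-4Ts^2$, the term containing $u_2$ equals $-\langle\xi s^2,D_1u_2\rangle$. Using $\int s^4=\frac43$ and $\int\xi Ts^4=\frac13$, we find $g=1+g_1k^2$, where
\begin{equation}
2g_1=\tfrac12+\tfrac12\hat\beta\!\int\!\xi^2s^3+2\|sf_1\|^2+\langle f_2,D_2f_2\rangle+2\langle\xi Ts^2,f_1\rangle-6\langle\xi Ts^2,f_1^2\rangle-\hat\beta\langle\xi s^2,f_2\rangle .
\end{equation}
Now $\|\hat\beta s-s^2\|^2=128/9\pi^2-4/3<1/9$. The spectral gaps quoted in Sec.~II give $\|f_1\|\le1/12$ and $\|f_2\|\le\|4Tsf_1\|\le1/6$. We also have $|\xi s|\le1$, $|Ts|\le\frac12$, $\|Ts\|^2=\frac23$ and $\|s\|^2=2$. The last four terms are therefore bounded in modulus by $0.028$, $0.137$, $0.021$ and $0.201$. These sum to less than $\frac12$, so $g_1>0$.

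\section{The residual}

Let $H_1=\partial_x^2+2-6U^2$, $H_2=\partial_x^2+1-2U^2$, and
\[
R={\cal F}(A)-ka\,\partial_lA-\ep a\,\partial_aA .
\]
We show that
\begin{equation}
\begin{gathered}
\|R_1\|\le C(\rho+\rho_0),\qquad\|R_2\|\le C\rho,\qquad
\langle R_1,Z_1\rangle=32py^2+O(\rho+y\rho_0),\\
\langle R_2,Z_2\rangle=2\big[(16ql-4)y^2-ga^2\big]a+4b\ty+O(\eta{\cal E}).
\end{gathered}
\label{res}
\end{equation}
We use the identities $e^{-2x}=y^2e^{-2\xi}$ and $e^{-2\xi}(1+T)=1-T$. We also use $P_p-P,\ \partial_lP_p=O(y^2e^{-2x})$, and the Young inequalities
\begin{equation}
|a|y^{3/4}\le|a|^{1/4}(|a|^3+y),\qquad|a|y^{3/4}\le a^2+y^{3/2},\qquad|a|y^{3/2}\le y^{1/2}(a^2+y^2).
\label{young}
\end{equation}
Write $R=\hat R+{\cal C}$, where $\hat R$ is the residual of $\hat A$. We expand $\hat R$ as a polynomial in $a$. The terms containing $\ep$ are $-\ep a\,\partial_a\hat A_1$ in the first component and $-\ep a^2hw_2$ in the second. Both fit within the errors in Eq.~(\ref{res}), and we omit them below.

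\emph{Order $a^0$.} The second component vanishes. The first is
\[
U''+2U-2U^3=2(1-U)s^2P_p' .
\]
It is $O(|p|y^2)$ for $\xi<0$ and $O(|p|y^2e^{-4\xi})$ for $\xi>0$, so its norm is $O(\rho_0)$. Its projection on $Z_1$ is
\[
8py^2\Big[\int(1-T)e^{-2\xi}s^4\,d\xi+O(y)\Big]=8py^2\Big[\int_{-1}^1(1-T)^3dT+O(y)\Big]=32py^2[1+O(y)] .
\]

\emph{Order $a^1$.} By Eq.~(\ref{h}), the second component is
\begin{equation}
H_2Z_2=-2s(1+T)h'-2s^3P'h+2sT^2(P_p'-P')h .
\end{equation}
The three terms have norms $O(ly^2)$, $O(|q|y^2)$ and $O(y^3)$. Using Eq.~(\ref{hp}) and $\int s^2(1-T)d\xi=2$, we get
\begin{equation}
\|H_2Z_2\|\le Cly^2,\qquad\langle H_2Z_2,Z_2\rangle=(32ql-8)y^2+O(|q|y^2+y^3).
\end{equation}
The first component is $H_1(h_1u_1)-\beta hs-k\partial_lU$, which equals
\[
\beta(h_1-h)s+2h_1'u_1'+h_1''u_1+6T^2P_p'h_1u_1-k(h_1s^2+\partial_lU).
\]
For $\xi>0$, every term is $O((1+x)e^{-2x})$. For $\xi<0$, the last bracket is $O(ly^2)$. In the other terms we insert Eq.~(\ref{tail}), $s=2e^\xi+O(e^{3\xi})$ and $T^2=1+O(e^{2\xi})$, and replace $P_p$ by $P$. The leading parts cancel by Eq.~(\ref{h1}), leaving $O(l^2y^2)$. The norm is therefore $O(y^{3/2})$.

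\emph{Orders $a^j$ with $j\ge2$.} Each coefficient differs from its value on the whole line, where $h=h_1=P_p=1$, by $O((l+|\xi|)^me^{-2x}s)$. This difference has norm $O(y^{3/4})$, and its projection on $Z_2$ is $O(y^{3/2})$. By Eq.~(\ref{young}), its contributions are $O(\rho)$ and $O(\eta{\cal E})$ respectively. On the whole line, the coefficients of $a^2$ vanish by Eqs.~(\ref{corr}). By Eq.~(\ref{g}), the coefficient of $a^3$ in the second component has projection $-2g+O(y)$ on $Z_2$. The higher orders are $O(a^4)$.

\emph{Terms containing $B$.} Since ${\cal F}(Q)={\cal F}(Q+B)=0$,
\[
{\cal C}={\cal F}(\hat A+B)-{\cal F}(\hat A)-{\cal F}(Q+B)+{\cal F}(Q).
\]
The linear terms cancel, so $|{\cal C}|\le C|B||\hat A-Q|$. Moreover
\[
|\hat A-Q|\le C(1+T)+C|a|(1+|\xi|)^ms .
\]
Hence $\|{\cal C}\|\le C|b|(\ty+|a|y^{3/4})\le C\rho$. Up to an $a$-dependent part of norm $O(|ab|y^{3/4})$, the second component is
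\[
{\cal C}_2=2[P^2-U^2-2B_1(U+P)]B_2=2\big[s^2+O(y^2)+O(|b|e^{-\omega x}(1+T))\big]B_2 .
\]
With Eq.~(\ref{layer}) and $\int s^3e^{-\omega\xi}d\xi=2+O(\ep)$, this gives
\[
\langle{\cal C}_2,Z_2\rangle=4b\ty[1+O(\ep+y^{3/4})]+O(|ab|y^{3/4}).
\]
The errors are $O(\eta{\cal E})$ by Eq.~(\ref{young}). This completes the proof of Eq.~(\ref{res}).

\section{The remainder}

In this Appendix, $o(1)$ refers to $\delta\to0$. We have
\begin{equation}
\begin{aligned}
\langle\partial_lA_1,Z_1\rangle&=-\tfrac43+O(|a|+y), &\qquad\langle\partial_aA_1,Z_1\rangle&=O(|a|+y),\\
\langle\partial_lA_2,Z_2\rangle&=O(|a|), &\langle\partial_aA_2,Z_2\rangle&=2+O(|a|+y).
\end{aligned}
\label{jac}
\end{equation}
By the implicit function theorem, Eq.~(\ref{decomp}) defines $l(t)$ and $a(t)$ as long as $\|r\|$ is small.

Put $\alpha_1=\dot l-ka$ and $\alpha_2=\dot a-\ep a$. Then
\begin{equation}
r_t={\cal N}+R-\alpha_1\partial_lA-\alpha_2\partial_aA,\qquad{\cal N}={\cal F}(A+r)-{\cal F}(A).
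\label{req}
\end{equation}
Let $d=|A-(U,0)|$, so that $\sup d\le C(|a|+|b|)$ and $\|dZ_j\|\le C(|a|+|b|y^{3/4})$. Because the solution is bounded,
\begin{equation}
\begin{aligned}
{\cal N}_1&=H_1r_1-\beta r_2+O\big((d+|r|)|r|\big),\\
{\cal N}_2&=(H_2+\ep)r_2+O\big((d+|r|)|r_2|+d|r_1|\big).
\end{aligned}
\label{N}
\end{equation}
It matters that $r_1$ drives ${\cal N}_2$ only through the small factor $d$.

Assume, on some time interval, that
\begin{equation}
\|r_2\|\le K_2\rho,\qquad\|r_1\|\le K_1(\rho+\rho_0).
\label{boot}
\end{equation}
We choose $K_2$ first, then $K_1$, and then $\delta$.

\emph{Projection.} Differentiate the conditions in Eq.~(\ref{decomp}). Since $r$ and $Z_j$ vanish at $x=0$, integration by parts gives no boundary terms. We have $\|H_2Z_2\|\le Cly^2$. Also
\[
H_1Z_1=2h'(s^2)'+h''s^2+6T^2P_p'hs^2,
\]
which has norm $O(y^{3/2})$. Therefore
\begin{align}
\alpha_1\langle\partial_lA_1,Z_1\rangle+\alpha_2\langle\partial_aA_1,Z_1\rangle&=\langle R_1,Z_1\rangle-\beta\langle r_2,Z_1\rangle+O\big((y^{3/4}+|a|+|\dot l|+\|r\|)\|r\|\big),\label{p1}\\
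\alpha_1\langle\partial_lA_2,Z_2\rangle+\alpha_2\langle\partial_aA_2,Z_2\rangle&=\langle R_2,Z_2\rangle+O\big((ly^2+|\dot l|+\|r\|)\|r_2\|+(|a|+|b|y^{3/4})\|r\|\big).\label{p2}
\end{align}
Note that $(|a|+|b|)\rho_0=o(\rho)$. Equations (\ref{res}), (\ref{jac}) and (\ref{boot}) then give
\begin{equation}
|\alpha_1|\le C(1+K_2)(\rho+\rho_0),\qquad|\alpha_2|\le C\rho,
\label{al}
\end{equation}
with $C$ independent of $K_1$ and $K_2$.

In Eq.~(\ref{p2}), the error term and the term in $\alpha_1$ are bounded by a $K_j$-dependent multiple of
\[
(|a|+|b|y^{3/4})(\rho+\rho_0)+(ly^2+\rho+\rho_0)\rho .
\]
This is $O(\eta{\cal E})$. To see it, use Eq.~(\ref{young}), the bound $|a|\rho_0\le l^{-1/2}(1+|q|l)y^2|a|$, and $\rho\le C|a|+|b|\ty$. Division by $2+O(|a|+y)$ now yields Eq.~(\ref{opea}).

Similarly, Eq.~(\ref{p1}) gives $\alpha_1=-24py^2+O(\rho+y^{3/4}\rho_0)$. Since $p=q-y^2+O(|q|y^2)$ and $\rho\le C\eta|a|+|b|\ty$, this is Eq.~(\ref{opel}).

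\emph{Coercivity.} We use the IMS localization formula \cite{cycon}. Take smooth cutoffs with $\chi_1^2+\chi_2^2=1$ and $|\chi_i'|\le C/l$, such that $\chi_1=1$ for $x<l/3$ and $\chi_2=1$ for $x>2l/3$. Then
\[
\langle H_jr_j,r_j\rangle=\langle{\cal B}_j\chi_1r_j,\chi_1r_j\rangle+\langle D_j\chi_2r_j,\chi_2r_j\rangle+o(1)\|r_j\|^2 .
\]
The operators ${\cal B}_j$ are strictly negative. By Eq.~(\ref{decomp}), the component of $\chi_2r_j$ along the kernel of $D_j$ is $o(1)\|r_j\|$. The spectral gaps, and the boundedness of the potentials, therefore give a constant $c_0>0$ with
\[
\langle H_jr_j,r_j\rangle\le-2c_0\|r_j\|_{H^1}^2 .
\]

\emph{Closing the estimates.} Multiply the components of Eq.~(\ref{req}) by $r_j$ and integrate. The cubic terms obey $\int|r|r_j^2\le C\|r\|\,\|r_j\|_{H^1}^2$ and are absorbed, as are the terms $\int(\ep+d)r_j^2$. Since $\|\partial_lA_2\|\le C|a|$, we obtain
\begin{align*}
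\frac d{dt}\|r_2\|&\le-c_0\|r_2\|+\|R_2\|+C\big[(|a|+|b|)\|r_1\|+|a\alpha_1|+|\alpha_2|\big]\le-c_0\|r_2\|+C\rho,\\
\frac d{dt}\|r_1\|&\le-c_0\|r_1\|+\|R_1\|+C\big[\|r_2\|+|\alpha_1|+|\alpha_2|\big]\le-c_0\|r_1\|+C(1+K_2)(\rho+\rho_0).
\end{align*}
Here $C$ is again independent of $K_1$ and $K_2$.

The bounds themselves vary slowly. Indeed $\dot l=o(1)$ and $|\dot a|\le C\rho$, so
\[
|\dot\rho|\le C|\dot l|\rho+C(a^2+\ep+y^{3/2})|\dot a|=o(\rho),\qquad|\dot\rho_0|\le C|\dot l|\rho_0=o(\rho_0).
\]
Take $K_2>\max(K_0,2C/c_0)$ and $K_1>\max(K_0,2C(1+K_2)/c_0)$, and then $\delta$ small. The inequalities (\ref{boot}) hold strictly at $t=0$, and neither can become an equality later. (If $\rho=0$ initially, then $w\equiv0$ and only the bound on $r_1$ is needed.) They therefore hold for as long as $|a|\le\delta$ and $l\ge1/\delta$, which proves the statement of Sec.~IV.

\end{document}
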